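# The kernel and the image of Green's higher Abel-Jacobi map

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be a smooth connected complex projective surface. The kernel $\mathrm{CH}_0(S)_{\rm alb}$ of the Albanese map is the last step of the conjectural Bloch-Beilinson filtration on $\mathrm{CH}_0(S)$. To describe it by Hodge theory, Green [10] defined a higher Abel-Jacobi map
$$\psi_2^2:\mathrm{CH}_0(S)_{\rm alb}\to J_2^2(S),$$
which was originally conjectured to be injective. Its construction is recalled below.

Voisin [16] disproved the conjecture for the general $K3$ double plane branched along six lines. She also proved that $\psi_2^2$ determines Mumford's pull-back of holomorphic two-forms, so that its image is infinite dimensional when $h^{2,0}(S)\ne0$. Biswas, Dayal, Paranjape and Ravindra [4] then proved noninjectivity for the symmetric square of a curve of genus at least two with simple jacobian. Both constructions rely on a product of curves dominating the surface.

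Voisin predicted that $\psi_2^2$ is never injective when $\mathrm{CH}_0(S)_{\rm alb}\neq0$, and outlined an approach depending on two unproved statements [16, end of §2]. To our knowledge the prediction has remained open. We prove it by a different route, and we describe both the kernel and the image.

Call a subset $X\subset\mathrm{CH}_0(S)$ *c-closed* if, for every algebraic family of zero-cycles $(Z_w)_{w\in W}$ with smooth base, the set $\{w: Z_w\in X\}$ is a countable union of closed algebraic subsets. Standard examples are $\{0\}$, the kernel of a correspondence, and the set $X_k$ of differences of two effective cycles of degree $k$ (cf. [17, Ch. 10]).

THEOREM 1. *For every surface $S$, the map $\psi_2^2$ is surjective and its kernel is Zariski dense: every c-closed set containing $\operatorname{Ker}\psi_2^2$ contains $\mathrm{CH}_0(S)_{\rm alb}$.*

*In particular, $\psi_2^2$ is injective if and only if $\mathrm{CH}_0(S)_{\rm alb}=0$. If $h^{2,0}(S)\neq0$, the kernel is infinite dimensional, that is, it is contained in no $X_k$.*

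The second result gives the asymptotic size of the fibers. We view points of $S^k$ as zero-cycles. A connected real analytic submanifold $R\subset S^k$ is *contracted* if $x-y\in\operatorname{Ker}\psi_2^2$ for all $x,y\in R$.

THEOREM 2. *Assume $h^{2,0}(S)\neq0$. For all large $k$ there is a contracted submanifold $R\subset S^k$, with*
$$\dim_{\mathbb R}R\geq 2k-O(\sqrt k),$$
*such that the map $R\to\mathrm{CH}_0(S)$, restricted to the complement of a meager set, has countable fibers. No contracted submanifold has real dimension greater than $2k$.*

Thus $\psi_2^2$ contracts asymptotically half of the dimension of $S^k$, even modulo rational equivalence. The upper bound is essentially [16, Remark 1].

For a curve $j:C\to S$, let $P_C$ be the identity component of $\operatorname{Ker}(J(C)\to\operatorname{Alb}S)$. It contains a real subtorus $T_C$, defined below, on which $\psi_2^2\circ j_*$ vanishes for formal reasons. These tori were discovered in [16]. The third result is an analogue of Abel's theorem, and says that they account for the whole kernel.

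THEOREM 3. (i) *The kernel of $\psi_2^2$ is the union of the groups $j_*T_C$.*

(ii) *For each curve $j:C\to S$, the torus $T_C$ has countable index in the kernel of $\psi_2^2\circ j_*:P_C\to J_2^2(S)$.*

Part (i) is formal. Part (ii) is out of reach of Mumford's two-forms, which vanish on $P_C$, and its proof uses the Ax-Schanuel theorem. It implies that $\psi_2^2$ detects the transcendental Abel-Jacobi invariant of a one-parameter family of zero-cycles (Corollary 1).

We do not settle Voisin's question whether $\psi_2^2$ has an injective refinement. Corollary 2 gives a conditional answer in terms of the Galois conjugates of $\psi_2^2$.

Section 2 studies Green's invariants in families. Theorems 1, 2 and 3 are proved in Sections 3, 4 and 5 respectively.

We end this introduction with the definition of $\psi_2^2$, written in homology and for arbitrary irregularity $q=h^{1,0}(S)$. Tensor products are over $\mathbb Q$, and "countable" includes finite. Put
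$$A=\mathbb R/\mathbb Q,\qquad H=H_2(S,\mathbb Q)/\langle\text{algebraic classes}\rangle,\qquad b=\dim H.$$
Then $\mathbb R/\mathbb Z\otimes_{\mathbb Z}\mathbb R/\mathbb Z=A\otimes A$. The Hodge structure $H$ has weight $-2$ and no nonzero Hodge class. Holomorphic two-forms define linear forms on $H_{\mathbb C}$ which vanish on $F^{-1}H$, and an element of $H$ killed by all of them is zero.

Let $M$ be a rational Hodge structure of weight $-1$, so that $M_{\mathbb C}=M_{\mathbb R}\oplus F^0M$. In an extension of mixed Hodge structures
$$0\to M\to M^+\to\mathbb Q\to0,$$
the element $1$ has a unique real lift in $F^0M^+$. Subtracting a rational lift gives an element of $M_{\mathbb R}$, and this identifies $\operatorname{Ext}^1(\mathbb Q,M)$ with $M\otimes A$.

By a *curve* we mean a morphism $j:C\to S$, where $C$ is a smooth projective curve, possibly disconnected. Set
$$V_C=\operatorname{Ker}\big(H_1(C,\mathbb Q)\to H_1(S,\mathbb Q)\big)=H_1(P_C,\mathbb Q).$$
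Let $E_C$ be the relative homology group $H_2(S,C;\mathbb Q)$ of the map $j$, divided by the algebraic classes of $S$. The extension
$$0\to H\to E_C\to V_C\to0 \tag{1.1}$$
has a class $e_C\in\operatorname{Hom}(V_C,H\otimes A)$. The torus $T_C\subset P_C$ is the real subtorus whose rational homology is $\operatorname{Ker}e_C$.

A *triple* $(C,j,Z)$ is a curve with a divisor $Z$, of degree zero on each component, such that $\operatorname{alb}(j_*Z)=0$. The Abel-Jacobi class of $Z$ modulo torsion is an element $f_Z\in V_C\otimes A$, and we put
$$e_C\cdot f_Z=(e_C\otimes\mathrm{Id})(f_Z)\in H\otimes A\otimes A.$$
The triple is *null* if $j_*Z=0$ as a cycle. Taking disjoint unions shows that the products attached to null triples form a group $U$. Then
$$J_2^2(S)=(H\otimes A\otimes A)/U,\qquad \psi_2^2(j_*Z)=e_C\cdot f_Z \bmod U .$$
Requiring $j$ to be generically injective, as in [16], changes nothing. Indeed, every $j$ factors through the normalization of a reduced curve in $S$, and (1.1) is functorial.

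We will use Roitman's theorem [13] that $\mathrm{CH}_0(S)_{\rm alb}$ is torsion free.

## 2. The variation of the invariants $e$ and $f$

A *family of triples* over a variety $W$ consists of a smooth projective family of curves $\mathcal C\to W$, a morphism $j:\mathcal C\to S$, and a combination of sections $\sum m_i\sigma_i$, whose fibers are triples. Fix a countable field of definition of $S$. Every triple is defined over a finitely generated extension of it. Hence countably many families contain all triples, and countably many families of null triples contain all null triples.

After stratifying the base, we may assume that $W$ is smooth and connected, and that the mixed Hodge structures under consideration form admissible variations on $W$ ([14], [15]). We trivialize their local systems on the universal cover $\widetilde W$ and choose flat rational splittings there. The invariants $f_w$ and $e_w$ then lift to a real analytic map
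$$\tilde\nu=(\tilde f,\tilde e):\widetilde W\to M_{\mathbb R},\qquad M=V\oplus\operatorname{Hom}(V,H).$$
The weight $-1$ variation $\mathcal M$ with fiber $M$ carries the alternating pairing
$$[\,,]:\mathcal M\otimes\mathcal M\to H,\qquad [(u,\phi),(u',\phi')]=\phi(u')-\phi'(u). \tag{2.1}$$

Let $\omega$ be a holomorphic two-form on $S$. For $v\in T_wW$, contracting $j^*\omega$ with lifts of $v$ gives a holomorphic one-form $\beta_\omega(v)$ on $C_w$. Let $\Omega=\sum m_i(j\circ\sigma_i)^*\omega$ be Mumford's two-form on $W$. The next lemma is [16, Lemma 5 and Proposition 2]. We recall the argument, which does not need $S$ to be regular.

LEMMA 1. *With universal signs, one has:*

(i) *$\omega(d\tilde e(v)(u))=\pm\int_u\beta_\omega(v)$ for $u\in V_{\mathbb C}$. In particular this vanishes for $u\in F^0V$.*

(ii) *$\Omega(v,v')=\pm\,\omega([d\tilde\nu(v),d\tilde\nu(v')])$.*

*Proof.* Integration of $\omega$ over relative chains is an element of $F^2E_{C_w}^*$, so it kills the image of the real Hodge splitting of (1.1). Therefore, for $u\in V$,
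$$\omega(\tilde e(u))=\pm\int_{\Delta_w}\omega,$$
where $\Delta_w$ is a continuously varying rational two-chain bounding $j_*u$. Differentiating with Stokes' formula gives (i).

Choose locally a family of rational chains $\gamma_w$ with boundary $Z_w$, such that $\int_{\gamma_w}\alpha=\int_{\tilde f(w)}\alpha$ for all holomorphic one-forms $\alpha$. By (i), $\int_\gamma\beta_\omega=\pm\omega(d\tilde e(\tilde f))$. The homotopy formula for the closed form $j^*\omega$ gives $\Omega=\pm d\int_\gamma\beta_\omega$, and (ii) follows. $\square$

Now let $\mathcal M$ be any polarizable variation of weight $-1$ on $W$, with an integral structure. Let $\nu$ be the class of an admissible extension $\mathcal M^+$ of $\mathbb Q$ by $\mathcal M$, with real lift $\tilde\nu:\widetilde W\to M_{\mathbb R}$. Let $G$ be the Zariski closure of the monodromy group of $\mathcal M^+$. It acts on the affine space of lifts of $1$, which we identify with $M$. The translations belonging to $G$ form a rational subspace $N\subset M$. We write $M^G$ for the invariants of the linear action on $M$.

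LEMMA 2. (i) *The space $N$ is the fiber of a subvariation of Hodge structure $\mathcal N\subset\mathcal M$.*

(ii) *One has $\nu=\nu'+c$, where $\nu'$ comes from an admissible extension of $\mathbb Q$ by $\mathcal N$, and $c$ comes from a constant extension of $\mathbb Q$ by $M^G$.*

(iii) *The values of $d\tilde\nu$ span $N_{\mathbb R}$.*

*Proof.* The group $G/N$ acts faithfully on $M$, so it is reductive by Deligne's semisimplicity theorem [7]. Let $I=\operatorname{Hom}_G(M^+,M)$. Every element of $I$ kills $N$. Conversely, $M^+/N$ is a representation of $G/N$, so it retracts equivariantly onto $M/N$, and $M/N$ embeds equivariantly in $M$. Thus $N$ is the kernel of the natural map $M\to I^*\otimes M$. By the theorem of the fixed part ([14], [15]), this is a morphism of variations. This proves (i).

Choose a complementary subvariation to $\mathcal N$. The component $c$ of $\nu$ along it is the class of $\mathcal M^+/\mathcal N$, which splits as a local system. The fixed part of $\mathcal M^+/\mathcal N$ is therefore a constant extension of $\mathbb Q$ inducing $c$. This proves (ii), and shows that $d\tilde\nu$ takes values in $N_{\mathbb R}$.

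Finally, $\tilde\nu$ is equivariant under monodromy. The affine span of its image is thus stable under $G$, hence under translation by $N_{\mathbb R}$. This proves (iii). $\square$

We return to a family of triples. For a connected real analytic submanifold $R\subset\widetilde W$, let $\Lambda_R\subset M_{\mathbb R}$ be the span of the spaces $d\tilde\nu(T_wR)$, $w\in R$. The following is a variant of [16, Proposition 3 and Lemma 10].

LEMMA 3. *Let $A_0\subset A$ be a countable subspace. The set of $w\in\widetilde W$ such that $e_w\cdot f_w\in H\otimes A_0\otimes A$ is a countable union of connected real analytic submanifolds $R$ satisfying $[\Lambda_R,\Lambda_R]=0$.*

*Proof.* Let $K\subset V$ be the smallest subspace with $f_w\in K\otimes A$. Then $f_w=\sum u_i\otimes s_i$, where the $u_i$ form a basis of $K$ and the $s_i$ are linearly independent. So the condition on $e_w\cdot f_w$ means that $e_w(K)\subset H\otimes A_0$.

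The set in question is therefore the union of the real analytic sets
$$\{w:\ \tilde f(w)\in r+K_{\mathbb R},\quad \tilde e(w)|_K=\phi\}.$$
Here $K\subset V$ is a subspace, $r\in V$, and $\phi:K\to H_{\mathbb R}$ is a linear map whose reduction modulo $H$ takes values in $H\otimes A_0$. There are countably many such sets, and each is a countable union of connected real analytic submanifolds $R$. For each of these, $\Lambda_R$ lies in $K_{\mathbb R}\oplus\operatorname{Hom}(V/K,H)_{\mathbb R}$, on which (2.1) vanishes. $\square$

## 3. The surjectivity of $\psi_2^2$ and the density of its kernel

In this section we prove Theorem 1. If $h^{2,0}(S)=0$, then $J_2^2(S)=0$ and there is nothing to prove. So we assume $h^{2,0}(S)\neq0$.

The argument runs as follows. Curves of bounded genus already produce every possible value of $e$. They can therefore cancel the invariant $e_C(u)$ of a class $u$ on a curve $C$ of much larger genus. This gives a circle in the kernel, and the difference between the genera forces the Zariski closure of the circle to contain $P_C$.

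Fix a very ample line bundle $L$ with $\dim|L|>q$. Let $B_m\subset|mL|$ be the set of smooth curves, and let $g_m$ be their genus.

PROPOSITION 1. *Every element of $H\otimes A$ has the form $e_D(u)$, where $D$ is a disjoint union of $b$ curves from $B_1$ and $u\in V_D$.*

*Proof.* Apply Lemma 2 to $\nu=e$ over $B_1$. It shows that the vectors $d\tilde e(v)(u)$, for tangent vectors $v$ and $u\in V$, span $H'_{\mathbb R}$, where the sub-Hodge structure $H'$ is the image of $N\otimes V\to H$.

Suppose $H'\ne H$. Since $H$ is semisimple and has no nonzero Hodge class, some nonzero holomorphic two-form $\omega$ vanishes on $H'$. By Lemma 1(i), every $\beta_\omega(v)$ vanishes on $V$, so it is the restriction of a holomorphic one-form of $S$. But $\beta_\omega$ is the multiplication map
$$T_tB_1\subset H^0(N_{C_t/S})\xrightarrow{\ \omega\ }H^0(K_{C_t}),$$
which is injective for general $t$. This contradicts $\dim|L|>q$.

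We can therefore choose a basis $d\tilde e_{t_i}(v_i)(u_i)$, $1\le i\le b$, of $H_{\mathbb R}$, with $u_i\in V$. The map
$$(\widetilde B_1)^b\to H_{\mathbb R},\qquad (t_1,\dots,t_b)\mapsto\sum_i\tilde e_{t_i}(u_i)$$
is then submersive at some point. Its image contains a nonempty open set, so it meets every coset of the dense subgroup $H$. $\square$

This proves that $\psi_2^2$ is surjective. Indeed, $J_2^2(S)$ is generated by the classes of the tensors $a\otimes s$, with $a\in H\otimes A$ and $s\in\mathbb R$. If $a=e_D(u)$, such a class is the image of the point $su\in P_D$.

We next recall a well-known fact.

LEMMA 4. *For $m$ large and $C\in B_m$ very general, $P_C$ is simple.*

*Proof.* An abelian subvariety of the very general $P_C$ spreads out over a generically finite cover of $B_m$. Its homology is thus stable under a subgroup of finite index of the monodromy group, hence under a positive power of each Picard-Lefschetz transformation $\tau$. Since $\tau^n-1=n(\tau-1)$, it is stable under $\tau$. These transformations act irreducibly on $V_C$ [17, §3.2]. $\square$

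By a *circle* in an abelian variety we mean the image of $\mathbb Ru$, for a nonzero integral homology class $u$. Its Zariski closure is an abelian subvariety. A closed algebraic subset either contains the circle or meets it in a finite set. Hence a countable union of closed algebraic subsets which contains a circle also contains its Zariski closure (cf. [16, Lemma 3]).

*End of the proof of Theorem 1.* Let $X$ be a c-closed set containing $\operatorname{Ker}\psi_2^2$. Take $m$ so large that $g_m-q>g_1$, and take $C\in B_m$ with $P_C$ simple. Choose $0\ne u\in V_C$. Proposition 1 gives $D=D_1\sqcup\dots\sqcup D_b$ and $u'\in V_D$ with
$$e_C(u)+e_D(u')=0.$$
After scaling, we may assume that $u$ and $u'$ are integral. The circle defined by $(u,u')$ in $P_C\times P_D$ is mapped by $j_*$ into $\operatorname{Ker}\psi_2^2$. Its Zariski closure $P'$ is therefore mapped into $X$.

Since $P_C$ is simple and $u\neq0$, the projection $P'\to P_C$ is surjective. So $P'$ contains an abelian subvariety $P''$ mapping isogenously onto $P_C$. This $P''$ is simple of dimension $g_m-q>g_1$, so its projection to each $J(D_i)$ is zero. Hence $P''=P_C\times0$, and
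$$j_*P_C\subset X. \tag{3.1}$$

By Lemma 4, (3.1) holds for very general $C\in B_m$. After base change to the universal curve, over which a Poincaré divisor exists, the classes $j_*p$ with $C\in B_m$ and $p\in P_C$ form an algebraic family with smooth irreducible base. Since $X$ is c-closed, Baire's theorem gives (3.1) for every $C\in B_m$.

Every $z\in\mathrm{CH}_0(S)_{\rm alb}$ is supported on some $C\in B_m$, for all large $m$. It comes from a point of $\operatorname{Ker}(J(C)\to\operatorname{Alb}S)$, which is the sum of a point of $P_C$ and a torsion point. By Roitman's theorem $z\in j_*P_C$, so $z\in X$.

Taking $X=\{0\}$ gives the assertion on injectivity. If the kernel were contained in $X_k$, then $\mathrm{CH}_0(S)_{\rm alb}$ would be too. All cycles of degree zero would then lie in some $X_{k'}$, contrary to Mumford's theorem [12]. $\square$

## 4. The dimension of the fibers of $\psi_2^2$

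We now prove Theorem 2. Fix a nonzero holomorphic two-form $\omega$ on $S$, and put $\omega_k=\sum\mathrm{pr}_i^*\omega$ on $S^k$.

For the lower bound, we move a point $su\in P_C$ together with the curve $C$. Keeping $e_C(u)$ constant costs at most $b$ real conditions. The following form of Mumford's argument will show that the rational equivalence class does move.

LEMMA 5. *Let $Y$ be a smooth irreducible variety with morphisms $x:Y\to S^k$ and $\pi:Y\to B$. Assume that the kernel of $x^*\omega_k$ is everywhere contained in $\operatorname{Ker}d\pi$. Then there is a countable union $Y'$ of proper closed subvarieties of $Y$ such that each fiber of $Y\setminus Y'\to\mathrm{CH}_0(S)$ has countable image in $B$.*

*Proof.* The pairs $(y,y')$ for which $x(y)$ and $x(y')$ are rationally equivalent form a countable union of irreducible closed subvarieties $\mathcal R\subset Y\times Y$. On the smooth locus of each, $p_1^*x^*\omega_k=p_2^*x^*\omega_k$ ([12], [17, Ch. 10]).

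If a projection of $\mathcal R$ is not dominant, put the closure of its image in $Y'$. Otherwise $dp_2$ is surjective at the general point of $\mathcal R$. The equality of forms then shows that $dp_2$ maps $\operatorname{Ker}dp_1$ into the kernel of $x^*\omega_k$, hence into $\operatorname{Ker}d\pi$. So the closure of $(p_1,\pi p_2)(\mathcal R)$ in $Y\times B$ is generically finite over $Y$. Put in $Y'$ a proper closed subset outside which its fibers are finite. The resulting $Y'$ has the required property. $\square$

*Proof of the lower bound.* Let $m$ be large. Let $\ell$ be the least integer such that $k_m:=\ell mL^2\ge g_m$. By Riemann-Roch and adjunction, both $k_m$ and $\dim|mL|$ equal $\frac12m^2L^2+O(m)$. It suffices to construct $R\subset S^{k_m}$ with
$$\dim_{\mathbb R}R\geq2(\dim|mL|-q)-b. \tag{4.1}$$
Indeed, for general $k$ we then take the largest $m$ with $k_m\le k$ and add $k-k_m=O(\sqrt k)$ fixed points. So assume $k=k_m$.

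As in the proof of Proposition 1, the kernel of $v\mapsto\beta_\omega(v)|_V$ has dimension at most $q$ at a very general point of $B_m$. Through such a point choose a linear subspace of codimension $q$ whose tangent space meets this kernel trivially. Let $B$ be a dense Zariski open subset of it, contained in $B_m$, on which $v\mapsto\beta_\omega(v)|_V$ is injective. For very general $t\in B$, $P_{C_t}$ is simple. Shrinking $B$, we may assume that all $C_t$ are transverse to a fixed curve $\Gamma\in|\ell L|$.

Let $\mathcal P\to B$ be the abelian scheme with fibers $P_{C_t}$. As $k\geq g_m$, each point of $P_{C_t}$ is the class of $x-\Gamma|_{C_t}$ for some $x\in C_t^k$. Taking a multisection, we obtain a smooth irreducible variety $Y$, étale over $\mathcal P$, and a morphism $x:Y\to S^k$ giving such representatives. We may assume that the divisors $x-\Gamma|_{C_t}$ form a family of triples over $Y$. Its Mumford form is $x^*\omega_k$, because $\omega$ pulls back to zero on $\Gamma$.

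Let $\pi:Y\to B$ be the projection. Locally $(t,\tilde f)$ are real coordinates on $Y$. Pairing a tangent vector $\xi$ with the vertical vectors in Lemma 1(ii), we see that if $\xi$ is in the kernel of $x^*\omega_k$, then $\beta_\omega(d\pi(\xi))|_V=0$. This forces $d\pi(\xi)=0$. So Lemma 5 applies and gives $Y'\subset Y$. Let $\mathcal P'$ be a countable union of proper closed subvarieties of $\mathcal P$ containing both the image of $Y'$ and the complement of the image of $Y$.

Fix a nonzero integral class $u\in V$. By Baire's theorem there is $t_0\in B$ such that:

- $P_{C_{t_0}}$ is simple and is contained in no component of $\mathcal P'$;
- a local branch of $t\mapsto\tilde e_t(u)\in H_{\mathbb R}$ has constant rank near $t_0$.

The circle defined by $u$ is Zariski dense in $P_{C_{t_0}}$. So there is $s\in\mathbb R$ such that $(t_0,su)\notin\mathcal P'$. Let $R_0$ be a small connected neighborhood of $t_0$ in the fiber of $t\mapsto\tilde e_t(u)$. Its dimension satisfies (4.1). Lift $t\mapsto(t,su)$ to a real analytic map $y:R_0\to Y$. The class of $\Gamma\cdot C_t$ in $\mathrm{CH}_0(S)$ is constant, so for $t,t'\in R_0$ we have
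$$\psi_2^2\big(x(y(t))-x(y(t'))\big)=\big(e_t(u)-e_{t'}(u)\big)\otimes s=0.$$

Since $y(t_0)\notin Y'$, the set $y^{-1}(Y')$ is a countable union of proper real analytic subsets of $R_0$. On its complement, the map to $\mathrm{CH}_0(S)$ has countable fibers by Lemma 5.

Choose a point of this complement near which $x\circ y$ has constant rank. A positive dimensional fiber through it would contain uncountably many points of the complement, which is impossible. So $x\circ y$ is an immersion there, and the image of a small neighborhood is the required $R$. $\square$

*Proof of the upper bound.* Let $R$ be contracted and fix $y\in R$. For each $x\in R$ there is a triple with $j_*Z=x-y$ as cycles, and by adding a null triple we can arrange that $e_C\cdot f_Z=0$. The pairs consisting of a point $x\in S^k$ and a triple with $j_*Z=x-y$ lie in countably many algebraic families.

By Lemma 3 with $A_0=0$, and by Lemma 1(ii), $R$ is thus covered by the images of countably many real analytic maps $h$ with $h^*\omega_k=0$. Stratify the sets $h^{-1}(R)$. By Sard's theorem some stratum maps submersively to $R$ at some point. Hence $\omega_k|_R=0$.

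Suppose that exactly $l$ of the projections $\mathrm{pr}_i(R)$ lie in the zero divisor of $\omega$. At a general point of $R$, the complex span of the tangent space is isotropic for $\omega_k$. Its image in each of these $l$ factors has dimension at most one. Its image in the product of the other factors is isotropic for a symplectic form, so has dimension at most $k-l$. The complex span therefore has dimension at most $k$, and $\dim_{\mathbb R}R\le2k$. $\square$

## 5. The kernel of $\psi_2^2$ along a curve

We first prove Theorem 3(i). For any triple, $e_C\cdot f_Z=0$ if and only if $f_Z\in(\operatorname{Ker}e_C)\otimes A$. This means that the class of $Z$ belongs to $T_C$ up to torsion. In particular $j_*T_C\subset\operatorname{Ker}\psi_2^2$. Conversely, after adding a null triple, any element of the kernel is represented by a triple with $e_C\cdot f_Z=0$. It then lies in $j_*T_C$ by Roitman's theorem.

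Part (ii) rests on the following property of Green's relations.

PROPOSITION 2. *For every countable subspace $A_0\subset A$, the group $U\cap(H\otimes A_0\otimes A)$ is countable.*

To deduce (ii), choose $A_0$ of finite dimension with $e_C(V_C)\subset H\otimes A_0$. The map $p\mapsto e_C\cdot f_p$ sends $\operatorname{Ker}(\psi_2^2\circ j_*)$ into this countable group. Its kernel is $T_C+(P_C)_{\rm tors}$, in which $T_C$ has countable index.

The proof of Proposition 2 has three steps. We first derive a transversality statement from the Ax-Schanuel theorem (Lemma 6). For a family of null triples, it shows that a Zariski dense stratum in Lemma 3 forces $[N,N]=0$ (Lemma 7). This in turn forces the antisymmetric part of $e_w\cdot f_w$ to be constant (Lemma 8).

We keep the notation of Lemma 2 and assume that $G$ is connected. The period torsor
$$\Pi=(\widetilde W\times G(\mathbb C))/\pi_1(W)$$
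parametrizes the isomorphisms $\mathcal M^+_{w,\mathbb C}\to M^+_{\mathbb C}$ given by parallel transport followed by an element of $G(\mathbb C)$. It is an algebraic $G$-torsor over $W$ with an algebraic flat connection. The image $\Sigma$ of $\widetilde W\times\{1\}$ is a horizontal leaf. We use the following case of the theorem of Bakker and Tsimerman [2, §1.2], which builds on [5], [6] and [8].

AX-SCHANUEL THEOREM. *Let $\Xi\subset\Pi$ be an irreducible algebraic subvariety. Let $\Xi'$ be an irreducible analytic component of $\Xi\cap\Sigma$ whose projection to $W$ is Zariski dense. Then $\dim\Xi-\dim\Xi'\ge\dim G$.*

The next lemma is close in spirit to the use of Ax-Schanuel theorems in computing the rank of normal functions [9]. For $w\in\widetilde W$, let $\mathcal T_w\subset M_{\mathbb C}$ be the complex span of $d\tilde\nu(T_w\widetilde W)$ and $F^0_wM$.

LEMMA 6. *Let $R\subset\widetilde W$ be a connected real analytic submanifold with Zariski dense image in $W$. For $w$ in a dense open subset of $R$,*
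$$N_{\mathbb C}\subset(\Lambda_R)_{\mathbb C}+\mathcal T_w. \tag{5.1}$$

*Proof.* Let $\Xi$ be the Zariski closure in $\Pi$ of the image of $R\times\{1\}$. Since $R$ is connected and analytic, $\Xi$ is irreducible, and every nonempty Zariski open subset of $\Xi$ has dense open preimage in $R$.

The Hodge filtration of $\mathcal M^+$ is algebraic. So the affine subspaces
$$\mathbf F(w,g)=g\big(\tilde\nu(w)+F^0_wM\big)\subset M_{\mathbb C}$$
form an algebraic family over $\Pi$. The affine subspace $\mathbf L=\tilde\nu(w)+(\Lambda_R)_{\mathbb C}$ does not depend on $w\in R$, and it meets $\mathbf F(w,1)$ for all such $w$. The condition $\mathbf F\cap\mathbf L\ne\emptyset$ is constructible. Hence there is a smooth dense Zariski open subset $\Xi^0\subset\Xi$ on which:

- the spaces $\mathbf F\cap\mathbf L$ form a bundle of nonempty affine spaces;
- the horizontal vectors tangent to $\Xi$ form a bundle of constant rank $d$.

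This last distribution is integrable, because the connection is flat. Take $w\in R$ such that $p=(w,1)$ lies in $\Xi^0$. The local leaf through $p$ is a complex manifold of dimension $d$ contained in $\Xi\cap\Sigma$. It contains a neighborhood of $w$ in $R$, so its projection to $W$ is Zariski dense. The Ax-Schanuel theorem gives $\dim\Xi-d\ge\dim G$. In other words, the vertical projection $T_p\Xi\to\operatorname{Lie}G_{\mathbb C}$ is surjective.

Given $n\in N_{\mathbb C}\subset\operatorname{Lie}G_{\mathbb C}$, we can thus choose a smooth path $(w_t,g_t)$ in $\Xi^0$ starting at $p$, with $\dot g_0=n$. Choose also a smooth path $\lambda_t\in\mathbf F(w_t,g_t)\cap\mathbf L$ with $\lambda_0=\tilde\nu(w)$. Write
$$\lambda_t=g_t(\tilde\nu(w_t)+y_t),\qquad y_t\in F^0_{w_t}M.$$
Since $y_0=0$, we have $\dot y_0\in F_w^0M$. Differentiation gives
$$n=\dot\lambda_0-d\tilde\nu(\dot w_0)-\dot y_0,$$
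which proves (5.1). $\square$

From now on $\nu=(f,e)$ comes from a family of null triples.

LEMMA 7. *If some $R$ as in Lemma 6 satisfies $[\Lambda_R,\Lambda_R]=0$, then $[N,N]=0$.*

*Proof.* Fix a holomorphic two-form $\omega$, and equip $M_{\mathbb C}$ with the alternating form $\omega\circ[\,,]$. We claim that $\mathcal T_w$ is isotropic. The triples are null, so $\Omega=0$, and the image of $d\tilde\nu$ is isotropic by Lemma 1(ii). For $(u,\phi)\in F^0_wM$, we have $\phi(V_{\mathbb C})\subset F^{-1}H$, so $\omega\circ\phi=0$. We also have $\omega(d\tilde e(v)(u))=0$ by Lemma 1(i). So $F^0_wM$ is orthogonal to $\mathcal T_w$, which proves the claim.

The space $d\tilde\nu(T_wR)$ lies in both of the isotropic subspaces $(\Lambda_R)_{\mathbb C}$ and $\mathcal T_w$. It is therefore orthogonal to $N$ whenever (5.1) holds. These spaces span $\Lambda_R$, so $\Lambda_R$ is orthogonal to $N$.

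Now take $n,n'\in N$, and write $n=\lambda+\tau$ and $n'=\lambda'+\tau'$ according to (5.1). We have $\Lambda_R\subset N_{\mathbb R}$ by Lemma 2(iii), so $\tau,\tau'\in N_{\mathbb C}$. Hence
$$\omega([n,n'])=\omega([\tau,\tau'])=0.$$
This holds for every $\omega$, and $[n,n']\in H$ is rational. So $[n,n']=0$. $\square$

For $x\in H\otimes A\otimes A$, let $x^t$ be obtained by exchanging the two factors $A$. The next proof uses second extension groups over the parameter space, as do the higher Abel-Jacobi invariants of Asakura and M. Saito (see [1], [4]).

LEMMA 8. *If $[N,N]=0$, then $e_w\cdot f_w-(e_w\cdot f_w)^t$ is constant on a dense Zariski open subset of $W$.*

*Proof.* We may shrink $W$, since this does not change $G$ or $N$. We use Yoneda extension groups in the abelian tensor category of admissible variations on $W$.

We first show that
$$e\circ f=0\quad\text{in }\operatorname{Ext}^2(\mathbb Q,H). \tag{5.2}$$
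We may assume that $Z_w\ne0$, that the sections $\sigma_i$ are disjoint, and that any two maps $j\circ\sigma_i$ agree everywhere or nowhere. Glue the sections which have the same image in $S$. This gives singular curves $C'_w\to S$ and extensions
$$0\to H\to E_{C'_w}\to V_{C'_w}\to0,$$
defined as in (1.1).

The group $H_1(C'_w,\mathbb Q)$ consists of the classes in $H_1(C_w,\{\sigma_i(w)\};\mathbb Q)$ whose boundary is killed by $j_*$. As the triple is null, the classes with boundary in $\mathbb QZ_w$ belong to it. They form the extension of $\mathbb Q$ by $H_1(C_w,\mathbb Q)$ defining the Abel-Jacobi class of $Z_w$. By strictness for the weight filtration, this extension has the same image in $H_1(S,\mathbb Q)$ as $H_1(C_w,\mathbb Q)$. So its intersection with $V_{C'_w}$ is an extension of $\mathbb Q$ by $V_{C_w}$, of class $\pm f_w$. The preimage of this intersection in $E_{C'_w}$ is an extension of $\mathbb Q$ by $E_{C_w}$.

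After shrinking $W$, these are admissible variations. Thus $f$ lifts to $\operatorname{Ext}^1(\mathbb Q,\mathcal E)$, where $\mathcal E$ has fibers $E_{C_w}$. This proves (5.2).

For $\alpha,\alpha'\in\operatorname{Ext}^1(\mathbb Q,\mathcal M)$, let $\{\alpha,\alpha'\}\in\operatorname{Ext}^2(\mathbb Q,H)$ be the image of their cup product under (2.1). This pairing is symmetric, since (2.1) is alternating and the cup product is anticommutative. Write $\nu=\nu'+c$ as in Lemma 2. Then:

- $\{\nu,\nu\}=\pm2\,e\circ f=0$, by (5.2);
- $\{\nu',\nu'\}=0$, because $[N,N]=0$;
- $\{c,c\}=0$, because $c$ is constant and $\operatorname{Ext}^2$ vanishes for graded-polarizable mixed Hodge structures [3].

It follows that $\{c,\nu'\}=0$. We deduce from this that
$$[c,n]=0\ \text{ in } H\otimes A,\qquad\text{for all } n\in N. \tag{5.3}$$

Write $\mathcal N=N^G\oplus\mathcal N_1$, where $\mathcal N_1$ has no nonzero coinvariants. By equivariance $[M^G,N_1]=0$, so it suffices to treat $n\in N^G$. The element $\kappa=[c,\cdot\,]$ of $\operatorname{Hom}(N^G,H)\otimes A$ is the class of a constant extension
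$$0\to H\to Q\to N^G\to0.$$
Let $\nu_0$ be the component of $\nu'$ in $\operatorname{Ext}^1(\mathbb Q,N^G)$. The equality $\{c,\nu'\}=0$ says that $\kappa\circ\nu_0=0$. So $\nu_0$ lifts to an admissible extension of $\mathbb Q$ by $Q$. The monodromy of this lift is a morphism of mixed Hodge structures [11]
$$\mu:H_1(W,\mathbb Q)\to Q.$$

The composite of $\mu$ with $Q\to N^G$ is the monodromy of $\nu_0$. It is surjective: up to a constant extension, $\nu_0$ is the image of $\nu$ under an invariant projection $M\to N^G$, and $G$ contains the translations by $N^G$.

The part of weight $-2$ of $H_1(W,\mathbb Q)$ has type $(-1,-1)$. It is killed by $\mu$, since $H$ has no nonzero Hodge class. So the image of $\mu$ is pure of weight $-1$, and it maps isomorphically onto $N^G$. Hence $\kappa=0$, which proves (5.3).

Finally, extend (2.1) to a pairing $(M\otimes A)\times(M\otimes A)\to H\otimes A\otimes A$. By its definition,
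$$e_w\cdot f_w-(e_w\cdot f_w)^t=[\nu_w,\nu_w].$$
Here $\nu_w=\nu'_w+c$ with $\nu'_w\in N\otimes A$. By (5.3) and $[N,N]=0$, the right-hand side equals $[c,c]$, which is constant. $\square$

*Proof of Proposition 2.* It suffices to show that, in any family of null triples over a variety $W$, the products $e_w\cdot f_w$ take only countably many values in $H\otimes A_0\otimes A$. We argue by induction on $\dim W$, the case of dimension zero being clear. The induction allows us to remove a closed subset of smaller dimension. We may also pass to a finite étale cover. So we can assume that $W$ is as in Section 2 and that $G$ is connected.

Consider the countably many submanifolds $R$ given by Lemma 3. If none of them has Zariski dense image in $W$, we apply the induction hypothesis to the Zariski closures of their images.

Otherwise Lemmas 7 and 8 apply. After shrinking $W$, the difference of any two values of $e_w\cdot f_w$ is then invariant under $x\mapsto x^t$. An invariant element of $H\otimes A_0\otimes A$ lies in $H\otimes A_0\otimes A_0$, which is countable. This proves Proposition 2, and with it Theorem 3. $\square$

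We can now say exactly which algebraic families $\psi_2^2$ fails to detect.

COROLLARY 1. *Let $P'\subset P_C$ be an abelian subvariety. Then $\psi_2^2\circ j_*$ vanishes on $P'$ if and only if $e_C$ vanishes on $H_1(P',\mathbb Q)$.*

*Similarly, let $S$ be regular and $\Gamma\in\mathrm{CH}_1(C\times S)$. Then $\psi_2^2\circ\Gamma_*$ vanishes on $J(C)$ if and only if the Abel-Jacobi invariant $e_\Gamma\in J(C\times S)_{\rm tr}$ of [16, §2] is a torsion point.*

*Proof.* If $\psi_2^2\circ j_*$ vanishes on $P'$, then $P'/(P'\cap T_C)$ is a countable connected Lie group by Theorem 3. So $P'\subset T_C$. The converse is clear.

For the second statement, $\psi_2^2(\Gamma_*z)$ is the class of $e_\Gamma\cdot f_z$ by [16, Lemma 1]. This vanishes if $e_\Gamma$ is torsion. Otherwise $e_\Gamma(u)\neq0$ in $H\otimes A$ for some $u$. By Proposition 2, the uncountable group $e_\Gamma(u)\otimes A$ is then not contained in $U$. $\square$

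The expected description of the second step of the Bloch-Beilinson filtration as the kernel of Griffiths' Abel-Jacobi map, applied to the threefolds $C\times S$, predicts the following.

$(*)$ *For every curve $j:C\to S$ and every abelian subvariety $P'\subset P_C$ such that $e_C$ vanishes on $H_1(P',\mathbb Q)$, one has $j_*P'=0$ in $\mathrm{CH}_0(S)$.*

COROLLARY 2. *Assume $(*)$, and let $S$ be defined over a countable algebraically closed field $\mathbb K\subset\mathbb C$. If $z\in\mathrm{CH}_0(S)_{\rm alb}$ satisfies $\psi_2^2(z^\sigma)=0$ for all $\sigma\in\operatorname{Aut}(\mathbb C/\mathbb K)$, then $z$ is represented by a cycle defined over $\mathbb K$.*

*Proof.* By spreading out, there are a smooth connected projective variety $Y$ and morphisms $\alpha_i:Y\to S$, all defined over $\mathbb K$, such that $z=\sum m_i\alpha_i(y)$ for a $\mathbb K$-generic point $y$. All $\mathbb K$-generic points are conjugate, so $\sum m_i\alpha_i(y')\in\operatorname{Ker}\psi_2^2$ for each such point $y'$.

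We may assume $\dim Y>0$. Choose a smooth connected curve $D\subset Y_{\mathbb C}$ through $y$ and a point $y_0\in Y(\mathbb K)$. All but countably many points of $D$ are $\mathbb K$-generic in $Y$, and their differences generate $J(D)$.

Let $C$ be the disjoint union of the curves $\alpha_i:D\to S$. Let $P'$ be the image of the map $J(D)\to J(C)$, $p\mapsto(m_ip)_i$. Then $P'\subset P_C$, and $\psi_2^2\circ j_*$ vanishes on $P'$. Corollary 1 and $(*)$ give $j_*P'=0$. Hence $z=\sum m_i\alpha_i(y_0)$. $\square$

*Remark 1.* For $\mathbb K=\overline{\mathbb Q}$, Bloch and Beilinson conjecture that the Albanese kernel over $\mathbb K$ is zero. Granting this and $(*)$, the map $z\mapsto(\psi_2^2(z^\sigma))_\sigma$ is an injective refinement of Green's map for every surface defined over $\overline{\mathbb Q}$. Neither conjecture is proved here, and neither is used in Theorems 1, 2 and 3.
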